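# Rigorous Quasi-Particle Theory for the Higgs Amplitude Mode at Large Coordination Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quasi-particle theory built on the bosonic Gutzwiller state describes the exact ground state of the Bose-Hubbard model at large coordination number $Z$. Throughout the superfluid and at every momentum, the Higgs amplitude mode is a peak of an exact spectral function, with width at most of order $Z^{-1/2+\epsilon}$. Density, modulation and single-particle spectra converge to their quasi-particle forms in both phases. On hypercubic lattices the quasi-particle zero-point energy gives the exact $1/Z$ correction to the ground state energy. All bounds are uniform in the volume and require neither weak interactions, an occupation cutoff nor a symmetry-breaking field.

---

The Higgs amplitude mode (HAM) of lattice bosons has been observed by Bragg spectroscopy [1], by lattice modulation [2] and in arrays of superconducting qubits [3]. Its standard description expands around the Gutzwiller (GW) product state [4–6]. Bissbort, Buchhold and Hofstetter [7] developed this expansion into a quasi-particle (QP) theory of the superfluid (SF) and the Mott insulator (MI). Their quadratic Hamiltonian contains the sound mode, the HAM and an energy shift $\Delta E_0$. A related quantization compares well with quantum Monte Carlo data [8]. However, the theory treats non-bosonic operators as bosons, drops cubic and quartic terms, and checks its small parameter only within the approximation itself. Expansions in the inverse coordination number [9,10] organize these steps but give no error bounds. Since the HAM can decay into sound, its survival as a sharp peak is not automatic [11,12].

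Rigorous work has so far reached the mean-field level. Farhat, Périce and Petrat proved that the energy per site converges to the GW value as $Z\to\infty$, without a rate [13]. They also derived the GW dynamics of the one-site density matrix for nearly product initial states [14]. With Lemm, they established uniqueness of the GW minimizer [15]. Here we prove the next level, the QP theory itself. To our knowledge, neither its spectral functions nor its energy correction in the SF have been derived rigorously before.

We consider

$$H=\sum_x h_x-t\sum_{x,y}P_{xy}\,b_x^\dagger b_y,\qquad h=\frac U2\,n(n-1)-\mu n, \tag{1}$$

with $U>0$, $\mu$ and $t=JZ>0$ fixed. The lattice is periodic, connected and translation invariant, with $L$ sites and $Z$ neighbors per site. The symmetric matrix $P_{xy}$ equals $1/Z$ for neighbors and zero otherwise. Its eigenvalues $\gamma_k\in[-1,1]$ have mean $0$ and mean square $1/Z$. Examples are the hypercubic lattice with $Z=2d$ and the three-dimensional lattice with a large hopping range.

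Let $\Psi$ be a ground state of definite particle number, with energy $Le$. By the Perron-Frobenius theorem it is real in the Fock basis and translation invariant. Constants $C$ and $O(\cdot)$ terms may depend on $t,U,\mu$ and on the fixed data of a statement, but never on the lattice or on $k$.

We first recall the QP theory. The GW energy $e_{\rm GW}$ is the largest number for which

$$T(z)=h-t(z\,b^\dagger+\bar z\,b)+t|z|^2-e_{\rm GW} \tag{2}$$

is non-negative for all complex $z$. The lowest eigenvalue vanishes at the order parameter $z=\psi\ge0$. The terms SF ($\psi>0$) and MI ($\psi=0$) refer to the GW phase diagram, and we exclude only the boundary between them.

The operator $\mathfrak h=T(\psi)$ has real eigenstates $|i\rangle$ with energies $0=E_0<E_1\le\dots$. We write $c(n)$ for the Fock amplitudes of $|0\rangle$, and set $p=|0\rangle\langle0|$ and $q=1-p$. On the range of $q$, define

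$$u=(b^\dagger-\psi)|0\rangle,\quad v=(b-\psi)|0\rangle,\quad w_\pm=u\pm v,\quad M_\pm=\mathfrak h-t\gamma_k|w_\pm\rangle\langle w_\pm| .$$

The operators $M_\pm$ are the sum and the difference of the normal and anomalous blocks of the QP matrix of Ref. [7]. The QP modes are therefore the real solutions of

$$M_-\xi=\omega\zeta,\qquad M_+\zeta=\omega\xi,\qquad 4\langle\xi|\zeta\rangle=1 . \tag{3}$$

We order the frequencies as $\omega_{k,1}\le\omega_{k,2}\le\dots$, counting $\omega_{0,1}=0$ in the SF. There $j=1$ is the sound mode and $j=2$ is the HAM. Appendices A and D show that $\chi=t\langle w_+|\mathfrak h^{-1}|w_+\rangle<1$ and

$$\sqrt{1-\chi}\,E_{j-1}\le\omega_{k,j}\le 2E_j , \tag{4}$$

so the HAM is gapped throughout the SF.

We compare these modes with exact spectra. A *local operator* is a finite sum of one-site operators $f(n)b^s$ and their adjoints, with $f$ polynomially bounded. It has definite *charge* if it changes the particle number by a fixed amount. With $A(k)=\sum_xe^{ik\cdot x}A_x$, let

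$$S_A(k,\omega)=\frac1L\sum_m|\langle \Psi_m|A(k)|\Psi\rangle|^2\,\delta(\omega-\mathcal E_m), \tag{5}$$

where $\Psi_m$ are the eigenstates of $H$ and $\mathcal E_m$ their excitation energies. Our first result identifies the exact counterpart of the HAM.

**Theorem 1.** *In the SF, fix $j\ge2$ and $\epsilon>0$. Let $f(n)=2\xi_{k,j}(n)/c(n)$, where $\xi_{k,j}(n)$ are the Fock amplitudes of the mode vector. Then $|f(n)|\le C(1+n)^2$, and for every lattice and every $k$,*

$$\int\omega\,S_f(k,\omega)\,d\omega=\omega_{k,j}+O(Z^{-1/2}), \tag{6}$$

$$\int\omega\,(\omega^2-\omega_{k,j}^2)^2\,S_f(k,\omega)\,d\omega\le CZ^{-1+\epsilon}. \tag{7}$$

*The same holds for $j=1$ at momenta where $\omega_{k,1}$ exceeds a fixed positive number.*

By Chebyshev's inequality, all but a fraction $O(Z^{-\epsilon})$ of the oscillator strength lies within $Z^{-1/2+\epsilon}$ of $\omega_{k,j}$. The Higgs excitation is thus $\sum_xe^{ik\cdot x}f(n_x)\Psi$. This has the form of Feynman's phonon state [16], with the density replaced by a nonlinear function of the occupation.

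The second result covers arbitrary local probes. QP theory couples $A$ to a mode with the amplitude [7]

$$D_{k,j}=\langle\xi_{k,j}+\zeta_{k,j}|A|0\rangle-\langle0|A|\xi_{k,j}-\zeta_{k,j}\rangle .$$

**Theorem 2.** *In the SF or the MI, let $A$ be a local operator of definite charge, and let $G$ be continuous with compact support in $(0,\infty)$. As $Z\to\infty$, uniformly in the lattice and in $k$,*

$$\int G(\omega)\,S_A(k,\omega)\,d\omega-\sum_{j:\,\omega_{k,j}>0}|D_{k,j}|^2\,G(\omega_{k,j})\longrightarrow0 . \tag{8}$$

The choice $A=n$ describes Bragg spectroscopy, and $A=b^\dagger,b$ give the particle and hole spectra. The choice $A=h$ at $k=0$ describes modulation of the hopping. In each case QP theory gives both the positions and the weights of the peaks, and no further weight survives at finite non-zero frequency.

We now turn to the energy. Let $u_i=\langle i|u\rangle$, $v_i=\langle i|v\rangle$ and $F_{ij}=u_iv_j+v_iu_j$.

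**Theorem 3.** *On every lattice, $\nu=1-\big(L^{-1}\sum_k\sqrt{1-\gamma_k}\big)^2$ is at most $1/Z$, and*

$$e_{\rm GW}\big((1-\nu)t,\ \mu+\nu t\big)-\nu t\ \le\ e\ \le\ e_{\rm GW}(t,\mu). \tag{9}$$

*On hypercubic lattices of side at least $3$, in the SF or the MI and uniformly in the side length,*

$$e=e_{\rm GW}+\frac{e_1}{Z}+o\Big(\frac1Z\Big),\qquad e_1=-\frac{t^2}2\sum_{i,j>0}\frac{F_{ij}^2}{E_i+E_j}. \tag{10}$$

Equation (9) is explicit and applies to the ordinary cubic lattice. It supplies the rate $1/Z$ for the limit of Ref. [13], and Eq. (10) shows that this rate is optimal.

To compare with Ref. [7], keep finitely many levels $|i\rangle$, as is done there. Second-order perturbation theory in $\gamma_k$ shows that momentum $k$ contributes $e_1\gamma_k^2+O(|\gamma_k|^3)$ to $\Delta E_0$, with the sum in $e_1$ truncated accordingly. Hence $e_1/Z$ is the leading term of $\Delta E_0/L$. In the MI with filling $n_0$ it equals the familiar $-ZJ^2n_0(n_0+1)/U$.

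The difficulty in Theorems 1 and 2 is that $\Psi$ contains of order $L/Z$ fluctuations, while we must resolve a single QP at a single momentum. Moreover, $\Psi$ does not break the $U(1)$ symmetry. We therefore measure errors in the scalar product

$$(X,Y)=L^{-1}\langle\Psi|[X^\dagger,[H,Y]]|\Psi\rangle , \tag{11}$$

known from sum rules and the equations-of-motion method [17]. It is non-negative because $\Psi$ is a ground state. It also involves only local, number-conserving expectation values, even when $X$ and $Y$ are plane waves. Local phase order then suffices, and we derive that from the energy. Along the way we prove that the fluctuation density relative to the local phase, the small parameter of Ref. [7], is $O(1/Z)$.

The proofs borrow the idea of an algebra of fluctuation operators [18], coherent-state substitution [19], decoupling by measurement [20] and completion of the square in pair Hamiltonians [21].

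In conclusion, the GW quasi-particles, including the HAM, are asymptotically exact excitations of the Bose-Hubbard model at large $Z$. Apart from Eq. (9), our constants are not explicit and are not uniform near the phase boundary. The results therefore give no numerical linewidth at $Z=6$ and do not address critical behavior or long-range order. Equation (7) is an upper bound, and the true decay rate may be much smaller.

## Appendix A: Stability of the Gutzwiller State

For $r>0$, let $V(r)$ be the lowest eigenvalue of $T(r)$ and $m(r)=\langle b\rangle$ in its ground state. We need $m'(r)<m(r)/r$. This is Lemma 11 of Ref. [15]. We give a different proof because we also need its bounds on $c(n)$. Until Eq. (A3), $c,u,v,w_\pm$ refer to the field $r$, with $u,v$ centered by $m(r)$, and $\mathfrak h=T(r)-V(r)$.

All $c(n)$ are positive. In terms of $\kappa_n=\sqrt{n+1}\,c(n+1)/c(n)$, the eigenvalue equation is

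$$h(n)+{\rm const}=tr\,(\kappa_n+n/\kappa_{n-1}). \tag{A1}$$

Put $\Delta_n=\kappa_n-\kappa_{n-1}$ and $\Delta_n'=\Delta_n/(\kappa_n\kappa_{n-1})$. For $n\ge1$, the second difference of (A1) reads

$$U/(tr)=\Delta_{n+1}-\Delta_n-(n+1)\Delta'_n+(n-1)\Delta'_{n-1}.$$

Summed over a finite maximal run of indices with $\Delta_n\ge0$, the right side is negative, which is a contradiction. An infinite run would make $n/\kappa_{n-1}=O(n)$. Then $\kappa_n$ would grow like $n^2$ by (A1), contradicting normalizability. Hence $\kappa_n$ is strictly decreasing. It follows that $c(n)$ decays faster than any power, that $c(n\pm1)/c(n)$ is polynomially bounded, and that

$$tr\,n/\kappa_{n-1}=Un^2/2+O(n). \tag{A2}$$

Summation by parts gives

$$\langle u|\mathfrak h^{-1}|v\rangle=\sum_{n\ge0}\frac{\big[\sum_{l>n}c(l)u(l)\big]\big[\sum_{l>n}c(l)v(l)\big]}{tr\sqrt{n+1}\,c(n)\,c(n+1)} .$$

Here $u/c=n/\kappa_{n-1}-m$ increases, $v/c=\kappa_n-m$ decreases, and both have mean zero under the weight $c^2$. The sum is therefore negative. Perturbation theory in $r$ and the identity $\mathfrak h\,n|0\rangle=tr\,w_-$ now give

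$$m'=t\langle w_+|\mathfrak h^{-1}|w_+\rangle<t\langle w_-|\mathfrak h^{-1}|w_-\rangle=m/r . \tag{A3}$$

We have $V'=2tr(1-m/r)$, and $m/r$ decreases strictly. Let $\chi_0=\lim_{r\downarrow0}m/r$.

- The SF is $\chi_0>1$. Then $m(\psi)=\psi$, $\chi=m'(\psi)<1$ and $V''(\psi)>0$.
- The MI is $\chi_0<1$. Then $|0\rangle$ is a non-degenerate Fock state with occupation $n_0$, and both matrix elements in (A3) equal $\chi=\chi_0$ at $r=0$.

In both cases $V(r)\ge(r-\psi)^2/C$ for $r\ge0$, and

$$(1-\chi)\mathfrak h\le M_+\le2\mathfrak h,\qquad 0\le M_-\le2\mathfrak h . \tag{A4}$$

Finally, let $\Xi=b+b^\dagger-2\psi$, so that $T(r)=\mathfrak h-t(r-\psi)\Xi+t(r-\psi)^2$. Since $p\Xi p=0$ and $q\Xi^2q\le C\mathfrak h$, every state obeys $|\langle\Xi\rangle|\le C\langle\mathfrak h\rangle^{1/2}$. Thus $T(r)\ge\mathfrak h/2-C(r-\psi)^2$. A convex combination with $T(r)\ge V(r)$ yields

$$T(r)\ge\mathfrak h/C\ge E_1q/C\qquad(r\ge0). \tag{A5}$$

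## Appendix B: Control Parameter

*Moments.* Apply the ground state inequality $\langle X^\dagger[H,X]\rangle\ge0$ to $X=n_x^lb_x$. The on-site term is $-n(n-1)^{2l}[U(n-1)-\mu]$. Each hopping term moves one particle, with matrix elements at most $CP_{xy}(1+n_x+n_y)^{2l+1}$. The Cauchy-Schwarz inequality and translation invariance give $\langle n^{2l+2}\rangle\le C\langle(1+n)^{2l+1}\rangle$. By Hölder's inequality, every moment of $n_x$ is bounded.

*Local phase order.* For a linear combination $\hat z$ of annihilation operators, let $T_x(\hat z)$ be Eq. (2) at site $x$ with $z\to\hat z$, normally ordered. If $\hat z$ does not contain $b_x$, the coherent-state resolution of the identity $d\Pi(z)$ for this mode gives

$$T_x(\hat z)+t[\hat z,\hat z^\dagger]=\int T_x(z)\,d\Pi(z)\ge0 . \tag{B1}$$

Let $K$ be $P$, $P^2$ or $(P+P^2)/2$. Then $K_{xx}\le1/Z$ and $\sum_yK_{xy}^2\le1/Z$. Removing the diagonal of $K$ costs $O(1/Z)$, so (B1) implies $\langle T_x((Kb)_x)\rangle\ge-C/Z$.

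Write $\overline{g}=L^{-1}\sum_kg(\gamma_k)\langle b_k^\dagger b_k\rangle$. The last expectation value equals $e-e_{\rm GW}+t\,\overline{\gamma-2K+K^2}$. Since $e\le e_{\rm GW}$, the three choices of $K$ give

$$\overline{\gamma-\gamma^2}\le\frac CZ,\qquad\overline{2\gamma^2-\gamma-\gamma^4}\le\frac CZ,\qquad\overline{\gamma^2(1-\gamma)(3+\gamma)}\le\frac CZ .$$

The third inequality gives $\overline{\gamma^l}=\overline{\gamma^2}+O(1/Z)$ for each fixed $l\ge2$. The first two extend this to $l=1$. Fix a site $o$ and put $\varphi=(Pb)_o$. For each fixed $l\ge0$,

$$\sum_y(P^l)_{oy}\langle T_y(\varphi)\rangle=e-e_{\rm GW}+t\,\overline{\gamma-2\gamma^{l+1}+\gamma^2}\le C/Z . \tag{B2}$$

*Fixing the local phase.* Let $\Pi_\alpha$ project the normalized mode $\sqrt Z\varphi$ onto the coherent state $\alpha$, and define the real density matrix

$$\rho=\int_0^\infty2\alpha\,d\alpha\ \Pi_\alpha|\Psi\rangle\langle\Psi|\Pi_\alpha .$$

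Because $\Psi$ has definite particle number, $\rho$ agrees on neutral (charge zero) observables with $\pi^{-1}\int d^2\alpha\,\Pi_\alpha|\Psi\rangle\langle\Psi|\Pi_\alpha$. The latter is $\Psi$ with the mode displaced by a complex Gaussian $z$ of unit variance. Indeed, both operations multiply the Weyl operator with argument $\eta$ by $e^{-|\eta|^2}$.

The displacement shifts each $b_y$ by at most $|z|/\sqrt Z$. In a Taylor expansion in $z$ the first order averages to zero, and the moment bounds control the remainder. Hence

$${\rm tr}\,\rho Y=\langle Y\rangle+O(1/Z) \tag{B3}$$

for every neutral product $Y$ of a bounded number of local operators. In particular, $\rho$ has bounded moments and satisfies (B2). On the range of $\Pi_\alpha$, the operator $\varphi$ acts as the number $\alpha/\sqrt Z\ge0$, so (A5) gives

$$\sum_y(P^l)_{oy}\,{\rm tr}\,\rho\,q_y\le C/Z . \tag{B4}$$

This is the a priori bound on the fluctuation density. In the MI, $q$ is a neutral local operator, so (B3) and (B4) also hold for $\rho=|\Psi\rangle\langle\Psi|$. We use that choice there.

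## Appendix C: Higher Order Terms

A *tree operator* of momentum $k$ is a sum

$$\sum_{x_1,\dots,x_m}g(x_1,\dots,x_m)\,A^1_{x_1}\cdots A^m_{x_m}$$

over distinct sites, with local operators $A^i$. We require that translating all sites by $y$ multiplies $g$ by $e^{ik\cdot y}$, and that $|g|\le\prod_{(ij)}P_{x_ix_j}$, where the product runs over the edges of a tree on $\{1,\dots,m\}$. An operator is *admissible* if it is a sum of tree operators of equal momentum, where the number of terms, the sizes $m$ and the polynomial bounds on the $A^i$ are uniform in the lattice and in $k$.

Commutators of admissible operators are admissible. Terms that share one site glue two trees into a tree. Terms that share more sites have a surplus edge, which supplies a factor $1/Z$.

Call $A$ *centered* if $\langle0|A|0\rangle=0$, and *null* if $A=qAq$. Let $\mathcal N$ be the class of bounded sums of

1. tree operators with at least two centered factors, all other factors being the identity;
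2. operators $A(k)$ with $A$ null;
3. admissible operators divided by $Z$.

Write $X\simeq Y$ if $X-Y\in\mathcal N$. Splitting each factor into its mean and its centered part shows that every admissible operator is some $A(k)$ plus terms of type 1.

The class $\mathcal N$ is closed under adjoints and commutators. It suffices to check terms that share one site, at which neither factor is the identity. Two terms of type 1 each retain a centered factor elsewhere. The commutator of a null operator with any local operator is centered, which settles type 1 with type 2. The commutator of two null operators is null.

Now $H-Le_{\rm GW}=\sum_x\mathfrak h_x-t\sum P_{xy}(b_x^\dagger-\psi)(b_y-\psi)$ lies in $\mathcal N$. Computing $[H,A(k)]$ directly, we find that $X\simeq A(k)$ implies $[H,X]\simeq(\mathcal LA)(k)$, where

$$\mathcal LA=[\mathfrak h,A]-t\gamma_k\Big(\langle0|[b^\dagger,A]|0\rangle\,(b-\psi)+\langle0|[b,A]|0\rangle\,(b^\dagger-\psi)\Big). \tag{C1}$$

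**Lemma.** *Let $\Phi$ be the GW product state, and let $W$ be admissible, neutral and of momentum zero. Then $L^{-1}(\langle W\rangle-\langle\Phi|W|\Phi\rangle)=O(Z^{-1/2})$. If also $W\in\mathcal N$, then $L^{-1}\langle W\rangle=O(Z^{-1+\epsilon})$.*

*Proof.* Averaging over $U(1)$ rotations, we may assume that each product in $W$ is neutral. By translation invariance we fix $x_1=o$, which removes the factor $L^{-1}$. By (B3) we replace $\Psi$ by $\rho$.

The weight $|g|$ is bounded by the probability of placing the tree through independent random steps from $o$. Each vertex then has a distribution $(P^l)_{oy}$, to which (B4) applies. We split each factor into its mean and its centered part $A$, and write $A=pAq+qAp+qAq$. Three kinds of non-constant terms occur.

(a) *Terms of the form $q_xYq_y$, possibly with $x=y$.* Let $R=\prod_i(1+n_{x_i})^a$, with $a$ so large that $YR^{-1}$ is bounded. In the Hilbert-Schmidt norm, Hölder's inequality gives

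$$\|Rq_y\rho^{1/2}\|\le\|q_y\rho^{1/2}\|^{1-\epsilon}\,\|R^{1/\epsilon}q_y\rho^{1/2}\|^{\epsilon}.$$

The last norm is bounded, by the moment bounds and the decay of $c(n)$. Thus

$$|{\rm tr}\,\rho\,q_xYq_y|\le C({\rm tr}\,\rho q_x)^{1/2}({\rm tr}\,\rho q_y)^{(1-\epsilon)/2},$$

and the average over placements is $O(Z^{-1+\epsilon})$. This covers all products of two or more non-constant factors, except those in (b).

(b) *Products of two or more factors $pAq$, and their adjoints.* These factors are bounded. Choose one, $\sigma_x$, whose vertex is closest to the root in the tree, and condition on the placement of the path from the root to it. Let $Y$ be the conditional weighted sum of the product of the remaining factors. Then

$$|{\rm tr}\,\rho Y\sigma_x|\le C({\rm tr}\,\rho YY^\dagger)^{1/2}({\rm tr}\,\rho q_x)^{1/2}.$$

The weights in $YY^\dagger$ are dominated by two conditionally independent placements. The vertices of the remaining factors lie off the path, so each occupies a given site with probability at most $1/Z$. The two placements therefore collide with probability $O(1/Z)$. Otherwise all factors commute, and the product is bounded and has a $q$ on both sides. By (B4), ${\rm tr}\,\rho YY^\dagger$ is $O(1/Z)$ on average, and so is the whole term.

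(c) *A single centered factor $A_x$.* Consider the SF. Since $\rho$ is real, we may replace $A$ by $A_s=(A+A^T)/2$, with the transpose taken in the Fock basis. Define $f_A$ by $f_A(n)|0\rangle=A_s|0\rangle$. It is polynomially bounded by Appendix A. The difference $A_s-f_A(n)$ is null and falls under (a). By (B3),

$${\rm tr}\,\rho f_A(n_x)=\lambda(A)+O(1/Z),\qquad\lambda(A):=\langle\Psi|f_A(n_x)|\Psi\rangle .$$

The linear functional $\lambda$ does not depend on $x$ and vanishes on null operators. Taking $x=o$ and using $pf_Ap=0$ with (B4) gives $\lambda(A)=O(Z^{-1/2})$. In the MI only the neutral part of $A$ contributes. That part is null, so we set $\lambda=0$.

Write $W=B(0)+(\text{type 1})$ and set $\lambda(1)=0$. We have shown that

$$L^{-1}\langle W\rangle=\langle0|B|0\rangle+\lambda(B)+O(Z^{-1+\epsilon}),$$

which proves the first claim. The operator $B$ is uniquely determined by $W$, because taking the GW expectation on all sites but one removes every term of type 1. If $W\in\mathcal N$, then $B$ is therefore null up to $O(1/Z)$, which proves the second claim. ∎

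For $W\in\mathcal N$, both $W$ and $[A(k)^\dagger,W]$ have expectation $O(L/Z)$ in $\Phi$. Let $X\simeq A(k)$ and $Y\simeq B(k)$ have the same definite charge. Applying the lemma to Eq. (11) gives

$$(X,Y)=(A,B)_0+O(Z^{-1/2}),\qquad(A,B)_0:=\langle0|[A^\dagger,\mathcal LB]|0\rangle, \tag{C2}$$

$$(X,X)=O(Z^{-1+\epsilon})\quad\text{if }X\simeq0 . \tag{C3}$$

## Appendix D: Completeness and Regularity of the Modes

Associate with a local operator the pair $\xi_A=q(A+A^T)|0\rangle/2$ and $\zeta_A=(A-A^T)|0\rangle/2$. A centered operator is null exactly when its pair vanishes. Inserting symmetric and antisymmetric $A$ into (C1) gives

$$\mathcal L:(\xi,\zeta)\mapsto(M_+\zeta,\,M_-\xi),\qquad(A,B)_0=2\langle\xi_A|M_-|\xi_B\rangle+2\langle\zeta_A|M_+|\zeta_B\rangle . \tag{D1}$$

In the coordinates $\sqrt2\,(M_-^{1/2}\xi,M_+^{1/2}\zeta)$, the form $(\cdot,\cdot)_0$ is Euclidean and $\mathcal L$ becomes

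$$\begin{pmatrix}0&M_-^{1/2}M_+^{1/2}\\M_+^{1/2}M_-^{1/2}&0\end{pmatrix}.$$

Both $M_\pm-\mathfrak h$ and $M_+^{1/2}-M_-^{1/2}$ are bounded. Each off-diagonal entry therefore differs from $\mathfrak h$ by an operator of relative bound zero. By the Kato-Rellich theorem the matrix is self-adjoint with compact resolvent, so its eigenvectors are complete.

The eigenvectors with non-zero eigenvalue $\pm\omega_{k,j}$ correspond to the pairs $(\xi_{k,j},\pm\zeta_{k,j})$ of Eq. (3), which have squared norm $\omega_{k,j}$. The coefficient of $(\xi_{k,j},\zeta_{k,j})$ in $A$ is $2\langle\zeta_{k,j}|\xi_A\rangle+2\langle\xi_{k,j}|\zeta_A\rangle=D_{k,j}$.

The $\omega_{k,j}^2$ are the min-max values of $\langle\xi|M_-|\xi\rangle/\langle\xi|M_+^{-1}|\xi\rangle$. Those of $\langle\xi|\mathfrak h|\xi\rangle/\langle\xi|\mathfrak h^{-1}|\xi\rangle$ are $E_j^2$. Equation (4) follows from (A4) and the fact that $M_-$ and $\mathfrak h$ agree on the hyperplane $\xi\perp w_-$. In particular, the number of modes below a fixed frequency $\Omega$ is bounded uniformly in $k$.

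Now consider an SF mode with $1/\Omega\le\omega\le\Omega$. Equation (3) gives

$$\langle\zeta|M_+|\zeta\rangle=\langle\xi|M_-|\xi\rangle=\omega/4,\qquad\langle\xi|M_+^{-1}|\xi\rangle=1/(4\omega).$$

The first relation bounds $\|\zeta\|$. The Cauchy-Schwarz inequality gives $\|\xi\|^4\le(\omega/4+C\|\xi\|^2)/(4\omega)$, which bounds $\|\xi\|$.

The vectors $(\mathfrak h\mp\omega)(\xi\pm\zeta)$ are then combinations of $w_+$ and $w_-$ with bounded coefficients. By (A2), their Fock amplitudes are at most $C(1+n)^2c(n)$. For the comparison sequence $y(n)=n^2c(n)$, Eqs. (A1) and (A2) give

$$(\mathfrak hy)(n)=t\psi\Big[\frac{n(2n-1)}{\kappa_{n-1}}-(2n+1)\kappa_n\Big]c(n)=\big[Un^3+O(n^2)\big]c(n).$$

Choose $n_1$ so large that, for $n>n_1$, the matrix $\mathfrak h\mp\omega$ is strictly diagonally dominant and $(\mathfrak h\mp\omega)y\ge y$. For large $C$, the sequence $Cy-(\xi\pm\zeta)$ is non-negative at $n_1$ and tends to zero. Its image under $\mathfrak h\mp\omega$ is non-negative beyond $n_1$. Since the off-diagonal elements are negative, it cannot have a negative minimum there. The same applies to $Cy+(\xi\pm\zeta)$. Hence, uniformly in $k$,

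$$|\xi(n)|\le C(1+n)^2c(n). \tag{D2}$$

## Appendix E: Spectral Functions

Let $H'=H-Le\ge0$. For $X$ of definite charge, define

$$\mathcal JX=L^{-1/2}\Big(\sqrt{H'}\,X\Psi\ \oplus\ (\sqrt{H'}\,X^\dagger\Psi)^*\Big),\qquad\mathbf L=H'\oplus(-H'),$$

where $*$ conjugates Fock amplitudes. These vectors lie in finite-dimensional number sectors, so no domain questions arise. One checks that

$$\langle\mathcal JX|\mathcal JY\rangle=(X,Y),\qquad\mathbf L\,\mathcal JX=\mathcal J[H,X].$$

On $\omega>0$, the spectral measure of $\mathbf L$ in the vector $\mathcal JA(k)$ is $\omega S_A(k,\omega)\,d\omega$.

*Proof of Theorem 1.* By (4) and (D2), $f(n)$ is a local operator with uniform bounds. It is centered, and its pair is $(2\xi_{k,j},0)$. Let $X=\sum_xe^{ik\cdot x}f(n_x)$. Since $f$ and $\Psi$ are real, the two components of $\mathcal JX$ are equal. The left side of (6) is therefore $(X,X)/2$, which is $\omega_{k,j}+O(Z^{-1/2})$ by (C2) and (D1).

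By (3) and (D1), $\mathcal L^2f-\omega_{k,j}^2f$ is null. Hence $R=[H,[H,X]]-\omega_{k,j}^2X\simeq0$. The left side of (7) is $(R,R)/2$, and (C3) applies. ∎

*Proof of Theorem 2.* The total oscillator strengths are uniformly bounded, so we may assume that $G$ is Lipschitz. Put $\tilde G=G/\omega$ for $\omega>0$ and $\tilde G=0$ otherwise. Choose $\Omega$ such that $[1/\Omega,\Omega]$ contains the support of $G$.

We first represent the eigenvectors with $1/\Omega\le|\omega|\le\Omega$ by admissible operators $B$ that have the same charge $s$ as $A$. In the SF, for $s\ge0$, take $f$ as above and put

$$X=\sum_{x,y_1,\dots,y_s\ {\rm distinct}}e^{ik\cdot x}f(n_x)\prod_{i=1}^s\frac{P_{xy_i}\,b^\dagger_{y_i}}{\psi}.$$

For $s<0$, use $|s|$ annihilation operators instead. Because $f$ is centered, $X\simeq\sum_xe^{ik\cdot x}f(n_x)$. Thus $B=(X\pm[H,X]/\omega_{k,j})/2$ represents $(\xi_{k,j},\pm\zeta_{k,j})$.

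In the MI, $\mathcal L$ conserves charge. The pairs of charge $s$ involve only the occupations $n_0\pm s$ and form an invariant space of dimension at most two. Its eigenvectors are represented by sums of on-site operators of charge $s$.

In both phases, let $\omega_B$ be the eigenvalue represented by $B$. Then $[H,B]-\omega_BB\simeq0$, and (C3) gives $\|(\mathbf L-\omega_B)\mathcal JB\|\to0$.

Write $A(k)=\sum_Ba_BB+R$, where $a_B$ are the expansion coefficients of Appendix D. The pair of $R$ contains only frequencies with $|\omega|<1/\Omega$ or $|\omega|>\Omega$. By (C2),

$$\|\mathbf L\mathcal JR\|^2\le\Omega^{-2}\big[(A,A)_0+(\mathcal L^2A,\mathcal L^2A)_0\big]+o(1).$$

Since $\tilde G$ is Lipschitz and $\tilde G(0)=0$, we obtain, in norm,

$$\tilde G(\mathbf L)\,\mathcal JA(k)=\sum_Ba_B\,\tilde G(\omega_B)\,\mathcal JB+O(1/\Omega)+o(1).$$

Here $o(1)$ refers to $Z\to\infty$ at fixed $\Omega$ and is uniform in the lattice and in $k$. Take the scalar product with $\mathcal JA(k)$ and use (C2). The left side becomes $\int G\,S_A\,d\omega$, and the sum becomes $\sum_j|D_{k,j}|^2G(\omega_{k,j})+o(1)$. Letting $Z\to\infty$ and then $\Omega\to\infty$ proves (8). ∎

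## Appendix F: Ground State Energy

### 1. Arbitrary Lattices

The upper bound in (9) is variational. The matrix $\sqrt{1-P}$ has diagonal $\sqrt{1-\nu}$ and rows of unit norm. We can therefore write $(\sqrt{1-P}\,b)_x=\sqrt{1-\nu}\,(b_x-\hat z_x)$, where $\hat z_x$ does not contain $b_x$ and $(1-\nu)[\hat z_x,\hat z_x^\dagger]=\nu$. Then

$$H=\sum_x\Big[h_x-\nu t\,n_x+(1-\nu)t\,\big(\hat z_x^\dagger\hat z_x-b_x^\dagger\hat z_x-\hat z_x^\dagger b_x\big)\Big].$$

Applying (B1) with the parameters $(1-\nu)t$ and $\mu+\nu t$ gives the lower bound. Averaging $\sqrt{1-\gamma}\ge1-\gamma/2-\gamma^2/2$ over $k$ gives $\nu\le1/Z$.

### 2. Hypercubic Lattices: Lower Bound

Let $\eta=2\sqrt{\ln d/d}$. For uniformly chosen $k$, $\gamma_k$ is the mean of $d$ independent centered variables in $[-1,1]$. By Hoeffding's inequality, the fraction of modes with $|\gamma_k|>\eta$ is at most $2e^{-d\eta^2/2}=2/d^2$.

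Project all these modes onto coherent states. As in Appendix B, averaging over the outcomes adds to each $b_x$ a Gaussian shift of variance $O(Z^{-2})$, which changes the energy by $O(L/Z^2)$. It suffices to bound the energy for each outcome.

For a fixed outcome, write $\beta_x=\langle b_x\rangle=|\beta_x|e^{i\theta_x}$ and $\delta A=A-\langle A\rangle$. The projected modes satisfy $\delta b_k=0$ on the state. Using $P\le1$,

$$\langle H\rangle-Le_{\rm GW}\ge\sum_x\tau_x-t\sum_{x,y}P^<_{xy}\langle\delta b_x^\dagger\delta b_y\rangle,\qquad\tau_x=\langle T_x(\beta_x)\rangle, \tag{F1}$$

where $P^<$ is the part of $P$ with $|\gamma_k|\le\eta$. Rotate each site by its phase $\theta_x$, which attaches the factor $e^{i\theta}$, $\theta=\theta_y-\theta_x$, to the hopping. By (A5), $\langle\mathfrak h_x\rangle\le C\tau_x$.

Let $\sigma^i=|0\rangle\langle i|$ and $\Gamma_x=\sum_{i>0}E_i\langle\delta\sigma_x^{i\dagger}\delta\sigma_x^i\rangle$. At each site, $\tau=\langle\mathfrak h\rangle-t\langle\Xi\rangle^2/4$ and

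$$\langle\Xi\rangle=2\,{\rm Re}\sum_i\langle w_+|i\rangle\langle\sigma^i\rangle+O(\langle\mathfrak h\rangle),\qquad\sum_iE_i|\langle\sigma^i\rangle|^2=\langle\mathfrak h\rangle-\Gamma .$$

Since $\chi<1$, the Cauchy-Schwarz inequality gives $t\langle\Xi\rangle^2/4\le\langle\mathfrak h\rangle-\Gamma+C\langle\mathfrak h\rangle^2$. Together with $\Gamma\le\langle\mathfrak h\rangle$, this yields

$$\Gamma_x\le\Lambda_x\tau_x,\qquad\Lambda_x=1+C\min(1,\tau_x). \tag{F2}$$

The diagonal of $P^<$ is $O(Z^{-2})$ and contributes $O(Z^{-2})\sum_x(1+\tau_x)$ to (F1). The off-diagonal part $P'$ satisfies $\|P'\|\le2\eta$ and $\sum_yP_{xy}'^2\le1/Z$. Insert

$$b-\psi=\sum_i(u_i\sigma^i+v_i\sigma^{i\dagger})+q(b-\psi)q .$$

Operators on different sites commute. Every product other than $\sigma\sigma$ and $\sigma^\dagger\sigma^\dagger$ can therefore be ordered as $\delta A_x^\dagger\delta B_y$ with $A^\dagger A,\,B^\dagger B\le C\mathfrak h$. These products contribute at most $C\eta\sum_x\tau_x$ in absolute value.

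The remaining terms equal $-2\,{\rm Re}\sum_{x,i}E_i\langle Y_x^i\,\delta\sigma_x^i\rangle$, where

$$Y_x^i=t\sum_{y,j}P'_{xy}\frac{F_{ij}(\theta)}{E_i+E_j}\,\delta\sigma_y^j,\qquad F_{ij}(\theta)=e^{i\theta}v_iu_j+e^{-i\theta}u_iv_j .$$

For $0<\eta'\le1/2$, the Cauchy-Schwarz inequality and (F2) bound them below by

$$-(1-\eta')\sum_x\tau_x-\sum_{x,i}\frac{\Lambda_xE_i}{1-\eta'}\,\langle Y_x^iY_x^{i\dagger}\rangle .$$

Write $YY^\dagger=Y^\dagger Y+[Y,Y^\dagger]$. The bound on $\|P'\|$ gives $\sum_{x,i}E_i\langle Y_x^{i\dagger}Y_x^i\rangle\le C\eta^2\sum_x\tau_x$. Since $|F_{ij}(\theta)|$ is symmetric in $i$ and $j$,

$$\sum_iE_i\,[Y_x^i,Y_x^{i\dagger}]\le\sum_yP_{xy}'^2\ \frac{t^2}2\sum_{i,j}\frac{|F_{ij}(\theta)|^2}{E_i+E_j}\le\frac{|e_1|}Z .$$

The last step uses $|F_{ij}(\theta)|^2=F_{ij}^2-2(1-\cos2\theta)\,u_iv_i\,u_jv_j$ and the positivity of the kernel $1/(E_i+E_j)=\int_0^\infty e^{-sE_i}e^{-sE_j}ds$. Collecting terms,

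$$\langle H\rangle-Le_{\rm GW}\ge(\eta'-C\eta)\sum_x\tau_x-\frac{L|e_1|}{(1-\eta')Z}-\frac{CL}{Z^2}.$$

For large $d$ we choose $\eta'=C\eta$ and obtain $e\ge e_{\rm GW}+e_1/Z-CZ^{-3/2}\sqrt{\ln Z}$.

### 3. Hypercubic Lattices: Upper Bound

Fix a level cutoff $N_c$, and define the two-site operator

$$\Theta=\sum_{0<i,j\le N_c}a_{ij}\big(|ij\rangle\langle00|-|00\rangle\langle ij|\big),\qquad a_{ij}=\frac{tF_{ij}}{E_i+E_j}.$$

Let $\Theta_m$ be the sum of $\Theta$ over all bonds in direction $m$. The trial state is $e^{\Theta_d/Z}\cdots e^{\Theta_1/Z}\Phi$. It uses only the levels $i\le N_c$, so all operators below may be compressed to these levels and are bounded. Constants may now depend on $N_c$.

Step $m$ changes a one-site or two-site observable $Y$ by

$$Z^{-1}[Y,\Theta_m]+\tfrac12Z^{-2}[[Y,\Theta_m],\Theta_m]+O(Z^{-3}). \tag{F3}$$

Before this step, layers with different $m$-th coordinate are uncorrelated. Let $\varrho$ be the one-site density matrix at that time. If $Y$ lies within one layer, then in the first term of (F3) we may replace $\Theta$ by the one-site operator $\Theta^\varrho={\rm tr}_2[\Theta(1\otimes\varrho)]$. Its norm is at most $C\|\varrho-p\|$.

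Each step thus changes $\varrho$ by at most $C\|\varrho-p\|/Z+C/Z^2$. Iterating over $d=Z/2$ steps gives $\varrho=p+O(1/Z)$ throughout. The density matrix of a bond is $\varrho\otimes\varrho$ until the step in its own direction. It changes by $O(1/Z)$ at that step and by $O(Z^{-2})$ at each later one. For the observables below, all reduced states entering (F3) are therefore within $O(1/Z)$ of those of $\Phi$.

For $Y=\mathfrak h_x$, the commutator $[Y,\Theta^\varrho]$ is $O(1/Z)$ and has zero expectation in $\Phi$. The first term of (F3) thus contributes $O(Z^{-3})$. The second contributes $Z^{-2}\sum(E_i+E_j)a_{ij}^2+O(Z^{-3})$. After all steps,

$$\langle\mathfrak h_x\rangle=\frac1{2Z}\sum_{i,j}(E_i+E_j)\,a_{ij}^2+O(Z^{-2}).$$

Now take $Y=(b_x^\dagger-\psi)(b_y-\psi)$ on a bond in direction $m$. Its expectation is $O(Z^{-2})$ before step $m$, and $Z^{-1}\sum a_{ij}F_{ij}+O(Z^{-2})$ after it. At each later step, the first term of (F3) contributes $O(Z^{-3})$, for the same reason as above. The double commutator has zero expectation in $\Phi$, because that step, applied to $\Phi$, leaves $x$ and $y$ uncorrelated with $\langle b-\psi\rangle=O(Z^{-2})$. The later steps therefore add only $O(Z^{-2})$ in total.

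Combining the two expectation values gives

$$e\le e_{\rm GW}-\frac{t^2}{2Z}\sum_{0<i,j\le N_c}\frac{F_{ij}^2}{E_i+E_j}+O(Z^{-2}).$$

Letting $Z\to\infty$ and then $N_c\to\infty$ completes the proof of Theorem 3. ∎
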